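# Sharp stability thresholds for vortex-mode solitons guiding partially incoherent light

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the linear stability problem for a coherent single-charge vortex that guides partially incoherent light in a strongly saturated self-focusing medium, for any ratio of the two powers. With a coherent guided mode, the soliton is stable when the vortex carries less than a fraction $q_c\in(0.55,0.56)$ of the power, and unstable when it carries more. Arbitrarily weak incoherence can lower the first instability threshold below $0.27$, while strong incoherence restores stability.

---

A vortex ring in a self-focusing saturable medium breaks up into filaments [1]. The breakup can be suppressed by making the ring partially incoherent [2], or by letting it guide a second beam, with which it forms a vortex-mode vector soliton [3–5].

For a coherent guided beam, the most complete theory is that of Yang and Pelinovsky [6]. They established stability near the bifurcation point, where the vortex is weak, with some signs checked numerically. Further from that point, their computations showed an oscillatory instability of azimuthal index two.

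Motzek *et al.* [7] replaced the guided mode by partially incoherent light. In their simulations, incoherence sometimes left the vortex intact and sometimes hastened its decay. Solitons that were stable with coherent light lost stability only near the threshold and under strong incoherence. We know of no published proof or criterion that separates these outcomes.

This letter has two aims, both in the regime of large total power. First, we prove an explicit criterion for stability and for instability that requires neither beam to be weak. Second, we use it to find the coherent threshold and to prove that incoherence acts in both directions. In particular, it can destabilize solitons that lie far inside the coherent stability range.

The vortex $u$ and the mutually incoherent modes $v_j$ of the guided beam [8] each obey

$$
i\partial_z\psi+\nabla_\perp^2\psi+\frac{I}{1+\sigma I}\,\psi=0,\qquad I=|u|^2+\sum_j|v_j|^2, \tag{1}
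$$

with $\sigma>0$. We call a soliton *stable* if its linearization has no spectrum with a positive growth rate, and *unstable* if it has an exponentially growing eigenmode.

A mode $j=(m_j,k_j)$ has charge $m_j\in\mathbb Z$ and radial index $k_j\ge1$. Let $\lambda_j=\lambda_{m_j,k_j}$ be the square of the $k_j$-th positive zero of $J_{|m_j|}$. A guided beam is *monotone* if its modal powers $p_j^v$ are a function of $\lambda_j$ that decreases strictly below some cutoff $\Lambda>\lambda_{0,1}$ and vanishes from there on. One example is the coherent beam, which occupies only $(0,1)$. Another is the *Gaussian beam*

$$
p_j^v=\max\{e^{-t\lambda_j}-e^{-t\Lambda},0\}. \tag{2}
$$

This is the modal counterpart of the angular spectrum in [7], with angular width proportional to $t^{-1/2}$.

The vortex adds a power $p_u$ to the mode $(1,1)$. We write $p_j$ for the total modal powers and $q=p_u/\sum p_j$ for the vortex fraction. Only ratios of these powers are prescribed. Define

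$$
D_n(E)=\frac{\sqrt E\,J_{|n|}'(\sqrt E)}{J_{|n|}(\sqrt E)}=|n|-\sum_k\frac{2E}{\lambda_{n,k}-E}, \tag{3}
$$

$$
T^j_\ell(\omega)=2+D_{m_j+\ell}(\lambda_j+\omega)+D_{m_j-\ell}(\lambda_j-\omega),\qquad
\Delta_\ell=\sum_jp_j\lambda_jT^j_\ell . \tag{4}
$$

**Theorem 1.** *Fix a monotone guided beam and $q\in(0,1)$. For every sufficiently large total power, Eq. (1) has a composite soliton with these power fractions and a nodeless vortex $u$, which has the following properties.*

*(i) It is stable if, for every $\ell\ge2$, either $\Delta_\ell(0+)>0$ or $\Delta_\ell$ has a real zero with $\omega\Delta_\ell'(\omega)>0$.*

*(ii) It is unstable if some $\Delta_\ell$, $\ell\ge2$, has a nonreal zero. Such a zero exists whenever $\Delta_\ell(0+)<0$ and $\omega\Delta_\ell'(\omega)<0$ at all real zeros.*

This decides every case except the borderline ones, in which some $\Delta_\ell$ vanishes at the origin or has a multiple real zero.

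Let $S_\ell=\sum p^v_j\lambda_jT_\ell^j$, and call a monotone beam *admissible* if $S_\ell(0)>0$ for all $\ell\ge2$. Abbreviate $T^0=T_2^{(0,1)}$ and $T^1=T_2^{(1,1)}$. With $\omega_1$ the first positive pole of $\Delta_2$, put

$$
p_c=\max_{0<\omega<\omega_1}\frac{S_2(\omega)}{\lambda_{1,1}|T^1(\omega)|},\qquad q_c=\frac{p_c}{p_c+\sum p_j^v}. \tag{5}
$$

**Theorem 2.** *For an admissible beam, the soliton of Theorem 1 is stable for $q<q_c$ and unstable on an interval with left endpoint $q_c$. Moreover:*

*(a) The coherent beam is admissible and has $0.55<q_c<0.56$. The soliton is unstable for every $q>q_c$.*

*(b) Fix $\Lambda>\lambda_{2,1}$, and let the share of guided power outside $(0,1)$ tend to zero. The beam becomes admissible, and $q_c$ tends to a limit in $(0.26,0.27)$.*

*(c) For every $t>0$, the Gaussian beam is admissible once $\Lambda$ is large enough. For small $t$ and such $\Lambda$, it has $1-q_c\le C\sqrt t$.*

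*(d) Let $0.27\le q\le0.55$, so that the coherent soliton is stable. There are $\Lambda$ and $t_1<t_2$ such that the Gaussian beam gives instability at $t_2$ and stability again at $t_1$. Instability can also be produced by moving an arbitrarily small share of the guided power out of the fundamental mode.*

The proofs rest on the fact that a strongly saturated soliton behaves like a disc with a movable reflecting wall. This is a vectorial Bernoulli problem [9], and limits of second variations for a scalar analogue were studied in [10]. The static values of (4) appear in the shape derivatives of Wolf and Keller [11] and Baur [12]. We take the energy-signature argument and the polarization-rotation modes from [6], and the use of monotone populations from energy–Casimir theory [13]. Standard facts on Bessel functions are in [14].

A constant rotation of $u$ and $v_{1,1}$ merges them into one component and leaves an empty one. At linear order, empty components obey a self-adjoint Schrödinger equation and cannot grow. It therefore suffices to keep one field for each occupied mode.

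Let $\eta=e^{-1/\kappa}$ and $R^2=\sigma\kappa/\eta$. The substitution $\psi_j=(\sigma\eta)^{-1/2}e^{iz/\sigma}\Psi_j(\mathbf x/R,z/R^2)$ gives

$$
i\partial_z\Psi_j=-\nabla_\perp^2\Psi_j+U(\rho)\Psi_j,\qquad U(\rho)=\frac{\kappa}{\eta+\rho},\qquad \rho=\sum|\Psi_j|^2. \tag{6}
$$

The physical power is proportional to $\kappa e^{2/\kappa}$, so large power means small $\kappa$. The primitive $G(\rho)=\kappa\ln(1+\rho/\eta)$ is concave and tends to $1$ for each $\rho>0$.

Norms, areas and integrals use the measure $r\,dr$ unless another is shown. We normalize $2\sum p_j\lambda_j=1$ and set

$$
H_n=-\partial_r^2-r^{-1}\partial_r+n^2r^{-2}+U(\rho).
$$

Let $f_j^0$ be the Dirichlet mode $j$ of the unit disc, with $\|f_j^0\|^2=p_j$, extended by zero. Then $|f^{0\prime}(1)|^2=2\sum p_j\lambda_j=1$.

**Lemma 1.** *For small $\kappa$, Eq. (6) has a solution $\Psi_j=f_j(r)e^{im_j\theta-i\mu_jz}$, where $f_j$ is the $k_j$-th eigenfunction of $H_{m_j}$ and $\|f_j\|^2=p_j$. It locally minimizes $\mathcal E=\sum\|\nabla\Psi_j\|^2+\int G(\rho)$ among fields with the same charges and the same mutual overlaps.*

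*As $\kappa\to0$, we have $\mu_j\to\lambda_j$ and $f_je^{im_j\theta}\to f_j^0e^{im_j\theta}$ in $H^1$. Also, $U$ and $\rho U'$ tend to zero uniformly on compact subsets of the unit disc.*

*Proof.* Let $\bar V=\kappa/\eta$. For radial potentials $0<V\le\bar V$, define

$$
G^*(V)=\sup_{\rho\ge0}[G(\rho)-V\rho]=\kappa\left[\ln(\bar V/V)-1+V/\bar V\right].
$$

The supremum is attained when $V=U(\rho)$. Let $\mu_j(V)$ be the $k_j$-th min–max value of $-\nabla_\perp^2+V$ at charge $m_j$. For a small fixed $\epsilon$, minimize

$$
\mathcal J(V)=\sum p_j\mu_j(V)+\int G^*(V)
$$

subject to $\mu_{0,1}(V)\le\lambda_{0,1}+\epsilon$ and $\int G^*(V)\le\frac12+\epsilon$.

The constraints bound $\bar V-V$ in $L^2$. The $\mu_j$ are weakly continuous by the compact radial embedding $H^1\subset L^4$, and $G^*$ is convex. Hence a minimizer exists. The trial potential equal to $\kappa$ on $r<1$ and to $\bar V$ outside gives $\mathcal J\le1+o(1)$.

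The normalized eigenfunctions $\phi_j$ are thus bounded in $H^1$ and satisfy $\phi_j^2\le C/r$. The set $\{V<\bar V^{1/2}\}$ has bounded area, and its complement carries power $O(\bar V^{-1/2})$. So a subsequence of the $\phi_j$ converges in $L^2$, and locally uniformly on $r>0$.

Put $\rho=\sum p_j\phi_j^2$, and let $O$ be the open radial set on which its limit is positive. Apply Fatou's lemma to $G(\alpha\rho)\le\alpha V\rho+G^*(V)$, and then let $\alpha\to0$. This gives $|O|\le\liminf\int G^*(V)$. By min–max, the Dirichlet eigenvalues of $O$ satisfy $\lambda_j(O)\le\liminf\mu_j$.

For small $\epsilon$, the constraints and the Faber–Krahn theorem force $O$ to have a component $r_1<r<r_2$ with $(r_1,r_2)$ near $(0,1)$. The remainder $O'$ has small area, and hence large eigenvalues. A small central hole raises the first eigenvalue by at least $c/|\ln r_1|$, as follows from $J_0(kr_2)Y_0(kr_1)=J_0(kr_1)Y_0(kr_2)$. Therefore

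$$
1\ge\sum p_j\lambda_j(O)+|O|\ge\tfrac12(r_2^{-2}+r_2^2)+\frac{c}{|\ln r_1|}-\tfrac12r_1^2+|O'|.
$$

It follows that $O$ is the unit disc and that equality holds throughout. Thus $\mu_j\to\lambda_j$ and $\int G^*\to\frac12$. Since $\|\nabla\phi_j\|^2\le\mu_j$, the eigenfunctions converge strongly in $H^1$ to the disc modes, up to signs.

Both constraints are now inactive, so the Euler–Lagrange equation is $V=U(\rho)$. Put $f_j=\sqrt{p_j}\,\phi_j$. The powers do not increase with $k_j$. For a nearby field with the same overlaps, Ky Fan's principle therefore gives $\mathcal E(\tilde f)\ge\mathcal J(U(\tilde\rho))\ge\mathcal J(V)=\mathcal E(f)$.

It remains to exclude a shrinking hole at the origin. Let $\phi=\phi_{0,1}>0$ and $p=p_{0,1}$. Wherever $\phi'>0$, we have $\phi''\le U(p\phi^2)\phi$. Integrating from the preceding critical point gives $\phi'^2\le G(p\phi^2)/p$. Hence $\phi$ cannot rise by a fixed amount over a vanishing distance. So $\rho$ is bounded below on compact subsets of the disc, which proves the last claim. ∎

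Next we describe the wall. Write the vector $f=(f_j)$ as $Ae$ with $|e|=1$. Put $g=-A'$ and $r_*=1-\delta$. In the next two lemmas, constants do not depend on the small number $\delta$, and $\kappa<\kappa(\delta)$.

**Lemma 2.** *For $r\ge r_*$,*

$$
0<A\le C\delta g,\qquad |e'|\le C\delta,\qquad \int_r^\infty\zeta^2\le C\delta\, r\zeta(r)^2\quad\text{for }\zeta=A,\ g. \tag{7}
$$

*Proof.* Lemma 1 gives $\rho\le C\delta^2$ in this region. By concavity, $G(\rho)\ge c_0\rho/\delta^2$. Multiplying the stationary equation by $f'$ and integrating gives

$$
g^2+\rho|e'|^2=|f'|^2=G(\rho)+2\int_r^\infty|f'|^2\frac{dr}{r}+O\Big(\rho+\int_r^\infty\rho\,dr\Big). \tag{8}
$$

Integrating the equations for the Wronskians $f_if_j'-f_jf_i'$ gives $|e'|\le C(r\rho)^{-1}\int_r^\infty\rho$.

Near infinity, $g/A$ is approximately $\bar V^{1/2}$, so $g\ge\sqrt{c_0}A/(2\delta)$ there. As long as this inequality holds on $[r,\infty)$, the amplitude $A$ decays at a rate of order $1/\delta$ or faster. This proves the claims for $e'$ and for $\zeta=A$. Equation (8) then gives $g^2\ge G/2\ge c_0\rho/(2\delta^2)$, which is strictly stronger than the assumed inequality. By continuity, all these bounds extend to $r_*$.

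Finally, let $\bar g=\sup_{[r,\infty)}g$. Since $\int_r^\infty g^2dr\le\bar gA$, Eq. (8) gives $\bar g^2\le CG\le Cg^2$. Hence $\int_r^\infty g^2\le Cr\bar gA\le C\delta rg^2$. ∎

Now perturb $f_j$ by $a_je^{i\ell\theta-i\omega z}+\bar b_je^{-i\ell\theta+i\bar\omega z}$. With $x=(a,b)$ and $\Gamma=\mathrm{diag}(1,-1)$, the linearized problem is $\mathcal Lx=\omega\Gamma x$. The operator $\mathcal L$ has the quadratic form

$$
Q[x]=\sum_j\big[\langle a_j,(H_{m_j+\ell}-\mu_j)a_j\rangle+\langle b_j,(H_{m_j-\ell}-\mu_j)b_j\rangle\big]+\int U'(\rho)\,|f\cdot(a+b)|^2. \tag{9}
$$

The full linearization is a relatively compact perturbation of a self-adjoint operator. Its nonreal spectrum therefore consists of eigenvalues of these problems, and by symmetry we may take $\ell\ge0$.

Write $[x,y]=\langle x,\Gamma y\rangle$. An eigenvector with nonreal $\omega$ satisfies $Q[x]=[x,x]=0$. It is also $\Gamma$-orthogonal to all generalized eigenvectors with real eigenvalues. The symmetries supply the following such vectors.

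- For occupied modes with $m_i=m_j+\ell$, the *rotation mode* has $a_j=f_i$, $b_i=-f_j$, and all other entries zero. Its eigenvalue is $\mu_i-\mu_j$. We call it *null* if $p_i=p_j$.
- For $\ell=1$ there are the translation $\tau=(f'-Mf/r,\ f'+Mf/r)$, where $M=\mathrm{diag}(m_j)$, and the boost $\beta=(rf,-rf)$.

With $P=\sum p_j$, direct calculation gives

$$
\mathcal L\tau=0,\qquad \mathcal L\beta=-2\Gamma\tau,\qquad [\beta,\tau]=-2P,\qquad [\tau,\tau]=[\beta,\beta]=0.
$$

The limit problem lives on the unit disc. Its form domain $\mathcal D$ consists of finite-energy vectors with $a(1)=b(1)=h f^{0\prime}(1)$ for some $h\in\mathbb C$. Its form $Q_0$ is the Dirichlet-integral version of (9) on $r<1$, with $U=U'=0$ and $\mu_j=\lambda_j$, plus the term $2|h|^2$. We denote its operator by $\mathcal L_0$.

**Lemma 3.** *Fix $\ell\ge1$ and let $\kappa\to0$. Any sequence with bounded $\|x_\kappa\|$ and $Q[x_\kappa]$ has a subsequence converging in $L^2$ to some $x\in\mathcal D$, with $Q_0[x]\le\liminf Q[x_\kappa]$. The spectral projections of $\Gamma\mathcal L$ around each isolated eigenvalue of $\Gamma\mathcal L_0$ converge in norm to the limiting projection.*

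*Proof.* On $r<r_*$, the form $Q$ differs from the integral in $Q_0$ by $o(1)\|x\|^2$. On $r>r_*$ we may take $x$ real, smooth and of bounded support. Put $X,Y=(a\pm b)/\sqrt2$. Up to $O(\|x\|^2_{\rm out})$, the outer part of $Q$ equals $B(X,X)+\int(|Y'|^2+U|Y|^2)$, where

$$
B(X,\tilde X)=\int_{r_*}^\infty\big[X'\cdot\tilde X'+UX\cdot\tilde X+2U'(f\cdot X)(f\cdot\tilde X)\big].
$$

The norms in the following estimates refer to $r>r_*$. Integration by parts in (7) gives the Hardy inequality

$$
\|\zeta Z\|^2\le C\delta\,|\zeta Z|^2(r_*)+C\delta^2\|\zeta Z'\|^2,\qquad \zeta=A,\ g. \tag{10}
$$

We have $A''+A'/r=(U+O(1))A$. Factoring $A$ out of $Y$ therefore yields

$$
\int(|Y'|^2+U|Y|^2)\ge\|A(Y/A)'\|^2+c\delta^{-1}|Y(r_*)|^2-C\|Y\|^2.
$$

By (10) and $U\ge0$, the left side is at least $c\,\mathcal N(Y)$, where

$$
\mathcal N(Y)=\delta^{-1}|Y(r_*)|^2+\delta^{-2}\|Y\|^2+\|Y'\|^2.
$$

Decompose $X=Zf'+\xi$, with $Z$ scalar and $f\cdot\xi=0$. This is possible because $f\cdot f'=-Ag\ne0$. The previous estimate gives $B(\xi,\xi)\ge c\,\mathcal N(\xi)$.

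Differentiating the stationary equation shows that

$$
\chi_1:=-f'''-f''/r+Uf'+2U'(f\cdot f')f=O(g).
$$

An integration by parts gives

$$
B(Zf',\tilde X)=\int\big[Z'(f'\cdot\tilde X'-f''\cdot\tilde X)+Z\chi_1\cdot\tilde X\big]-r_*Z\,f''\cdot\tilde X\big|_{r_*}.
$$

For $\tilde X=Zf'$, the first integrand is $|f'|^2Z'^2$. For $\tilde X=\xi$, use

$$
f'\cdot\xi'=g\,e'\cdot\xi+A\,e'\cdot\xi',\qquad f''\cdot\xi=O(A|\xi|).
$$

By (7), both are $O(\delta g)(|\xi|+|\xi'|)$. At $r_*$, we have $f''=-f'/r+O(\delta)$ and $|f'|\asymp1$.

In view of (10), all cross terms and errors are at most $C\delta$ times $|Zf'|^2(r_*)+\|gZ'\|^2+\mathcal N(\xi)+\mathcal N(Y)$. Absorbing them, we obtain

$$
Q_{\rm out}[x]\ge(1-C\delta)|Zf'|^2(r_*)+\frac c\delta\big(|\xi|^2+|Y|^2\big)(r_*),\qquad \|x\|^2_{\rm out}\le C\delta\,Q_{\rm out}[x]. \tag{11}
$$

Thus $Q$ is uniformly bounded below, and compactness follows from (11) and Rellich's theorem. Let $\kappa\to0$ and then $\delta\to0$. The limit has $Y(1)=0$ and $X(1)\parallel f^{0\prime}(1)$, so it lies in $\mathcal D$. The boundary term tends to $|X(1)|^2=2|h|^2$. This proves the lower bound.

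Conversely, let $\chi$ be a smooth cutoff that vanishes for $r<1/4$ and equals one for $r>1/2$. Let $\tau^0$ be the limit of $\tau$. Vectors $h\chi\tau^0+x_0$, with $x_0$ supported inside the disc, are dense in $\mathcal D$.

For $\ell=1$, the equation $\mathcal L\tau=0$ gives $Q[\chi\tau]=\int\chi'^2|\tau|^2$. The same identity holds for $Q_0[\chi\tau^0]$, since $\tau^0\cdot\tau^{0\prime}=-2$ at $r=1$. Other values of $\ell$ add only a potential that is bounded on the support of $\chi$. Because $\tau\to\tau^0$ in $L^2$ and locally in $C^1$, we get

$$
Q[h\chi\tau+x_0]\to Q_0[h\chi\tau^0+x_0].
$$

These two convergence statements, together with compactness, imply that $\mathcal R=(\mathcal L+C)^{-1}$ converges in norm to the compact operator $(\mathcal L_0+C)^{-1}$, extended by zero. Now integrate

$$
(\Gamma\mathcal L-\omega)^{-1}=[1-\mathcal R(C+\omega\Gamma)]^{-1}\mathcal R\Gamma
$$

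around a small circle. ∎

Call $(j,i)$ a *transition* if $m_i=m_j+\ell$ and at least one of the two modes is occupied. Its frequency and weight are

$$
\nu=\lambda_i-\lambda_j,\qquad w=2\lambda_i\lambda_j(p_j-p_i).
$$

By (3), the singular terms of $\Delta_\ell$ are $-w/(\nu-\omega)$.

**Lemma 4.** *For $\ell=1$, the smallest $|\nu|$ is $\lambda_{1,1}-\lambda_{0,1}\approx8.899$, and only these two levels attain it. For $\ell=2$, either $\nu=0$ or $|\nu|>\max\{4,|m_j+1|\}$.*

*Proof.* The angle $\vartheta(s)=\arctan(J_{n+1}/J_n)(s)$ obeys $\vartheta'=1-(2n+1)\sin(2\vartheta)/(2s)$. So $|\vartheta'|<2$ from the first zero of $J_n$ onward. Zeros of adjacent orders are therefore more than $\pi/4$ apart, and

$$
|\nu|>\tfrac\pi4\big(\sqrt{\lambda_i}+\sqrt{\lambda_j}\big).
$$

This exceeds $8.95$ when the two zeros sum to at least $11.4$. The four remaining pairs are $(2.405,3.832)$, $(3.832,5.136)$, $(3.832,5.520)$ and $(2.405,7.016)$. They give $8.90$, $11.69$, $15.79$ and $43.44$.

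For $\ell=2$, put $n=|m_j+1|$. If $n=0$, both zeros belong to $J_1$, and the claim is clear. Otherwise, the zeros of $J_{n\pm1}$ are the points where $D_n=\pm n$.

Between two such points of opposite sign, $D_n$ either has a pole or crosses $[-n,n]$. In the first case, the bounds for adjacent orders apply. In the second, the Riccati equation

$$
2ED_n'=n^2-E-D_n^2,
$$

together with $E>n^2$, gives $|D_n'|<\frac12$ during the crossing. Hence $|\nu|>4n$. ∎

*Proof of Theorem 1.* Existence is Lemma 1. We treat the azimuthal indices in turn.

For $\ell=0$, $\Gamma$-orthogonality to the rotation modes is the linearized overlap constraint. Lemma 1 gives $Q\ge0$ on this subspace. An unstable eigenvector has $Q[x]=0$, so $\mathcal Lx=\omega\Gamma x$ is orthogonal to the subspace. Then $x$ is a combination of rotation modes. This is impossible, since their eigenvalues are real.

Next choose $\ell_1>\max|m_j|$ with $(\ell_1-|m_j|)^2>\lambda_j+1$ for all occupied $j$. Then $Q_0[x]\ge\|x\|^2$ at $\ell_1$, so $Q>0$ there for small $\kappa$ by Lemma 3. The form (9) increases with $\ell\ge\ell_1$. Only the finitely many indices $1\le\ell<\ell_1$ remain.

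Put $Q^\Omega=Q_0-\Omega[\cdot,\cdot]$. When $\omega$ is not a transition frequency, let $y_\omega$ be the Bessel solution of the interior equations with $h=1$. Green's formula, followed by differentiation in $\omega$, gives for real $\omega$

$$
Q^\omega[y_\omega]=2\Delta_\ell(\omega),\qquad [y_\omega,y_\omega]=-2\Delta_\ell'(\omega). \tag{12}
$$

Away from the transition frequencies, the eigenvalues of the limit problem are exactly the zeros of $\Delta_\ell$, with eigenvectors $y_\omega$. Each $y_\omega$ is $\Gamma$-orthogonal to the rotation modes.

We can choose $\Omega>0$, different from all $\nu$, such that

$$
w(\nu-\Omega)>0\quad\text{whenever }w\ne0. \tag{13}
$$

For $\ell\ge2$, every small $\Omega$ works. Indeed, $w$ has the sign of $\nu$ when $\nu\neq0$. The only transition with $\nu=0$ and $w\ne0$ is $(-1,1)\to(1,1)$, and it has $w<0$. We take $\Omega$ smaller than the moduli of all nonzero real zeros and poles.

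For $\ell=1$, small $\Omega$ also works if $p_{1,1}\le p_{0,1}$. Otherwise we take $\Omega$ just above $\lambda_{1,1}-\lambda_{0,1}$, and (13) follows from Lemma 4.

Suppose that $x$ has $h=0$ and is $\Gamma$-orthogonal to the rotation modes. Expand it in normalized Dirichlet modes. For each transition, the coefficients of mode $i$ in $a_j$ and of mode $j$ in $b_i$ have the form $c_{ji}(\sqrt{p_j},-\sqrt{p_i})$. Hence

$$
Q^\Omega[x]=\sum(\nu-\Omega)(p_j-p_i)|c_{ji}|^2\ge0, \tag{14}
$$

with equality only for combinations of null modes.

To prove (i), suppose that unstable eigenvectors exist for a fixed $\ell$ along a sequence $\kappa\to0$. Subtract their $L^2$ projections onto the null modes, and normalize. This preserves $Q[x]=[x,x]=0$ and the $\Gamma$-orthogonality relations used below. Lemma 3 gives a limit $x\ne0$ with $Q^\Omega[x]\le0$. It is $\Gamma$-orthogonal to all rotation modes and $L^2$-orthogonal to the null ones.

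If $\Delta_\ell(\Omega)>0$, write $x=hy_\Omega+x_0$. Then

$$
Q^\Omega[x]=2|h|^2\Delta_\ell(\Omega)+Q^\Omega[x_0],
$$

and (14) forces $x=0$, a contradiction.

In the other cases we find a vector $y$, $\Gamma$-orthogonal to the rotation modes, with $Q^\Omega[y]<0$ and $Q^\Omega(x,y)=0$.

- For $\ell=1$, take the limit of $\beta-2\tau/\Omega$. It has $Q^\Omega[y]=-4P$, and $x$ is $\Gamma$-orthogonal to the limits of both $\tau$ and $\beta$.
- For $\ell\ge2$, take $y=y_\omega$ at the zero specified in (i). By (12), $Q^\Omega[y]=-2(\omega-\Omega)\Delta_\ell'(\omega)<0$. This eigenvalue is simple, because $[y,y]\ne0$. By Lemma 3 it persists for small $\kappa$, and it stays real because its eigenvector is not neutral. Hence $[x,y]=Q_0(x,y)=0$.

By (14), $y$ has $h\neq0$. Choose $c$ so that $x+cy$ has $h=0$. Then

$$
0\le Q^\Omega[x+cy]=Q^\Omega[x]+|c|^2Q^\Omega[y].
$$

This forces $c=0$, and then $x=0$ by (14). This contradiction proves (i).

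By Lemma 3, a nonreal zero of $\Delta_\ell$ gives nonreal eigenvalues for small $\kappa$. To produce such a zero, use (3) to write

$$
N(\omega):=\frac{\Delta_\ell(\Omega)-\Delta_\ell(\omega)}{\omega-\Omega}
=-\Delta_\ell'(\Omega)+\sum\frac{w}{\nu-\Omega}\Big(\frac1{\nu-\omega}-\frac1{\nu-\Omega}\Big). \tag{15}
$$

By (13), $N$ maps the upper half-plane into itself. When $\Delta_\ell(\Omega)<0$, so does $\Phi=\Omega+\Delta_\ell(\Omega)/N$. Its fixed points are the zeros of $\Delta_\ell$.

The Denjoy–Wolff theorem [15] says that a holomorphic self-map with no interior fixed point has a boundary fixed point with angular derivative at most one. This point is not $\infty$, because $\Delta_\ell(is)\asymp\sqrt s$ gives $\Phi(is)=O(\sqrt s)$ as $s\to\infty$. At a real fixed point,

$$
(\omega-\Omega)\Delta_\ell'(\omega)=|\Delta_\ell(\Omega)|\,(1-\Phi'(\omega)).
$$

The hypothesis of (ii) therefore excludes $\Phi'\le1$. So $\Phi$ has an interior fixed point. ∎

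*Proof of Theorem 2.* We need a few values of $T^0$ and $T^1$. They follow by hand from $\lambda_{0,1}=5.78319$, $\lambda_{1,1}=14.68197$ and the continued fraction

$$
D_n=n-d_n,\qquad d_n=\frac{E}{2n+2-d_{n+1}}.
$$

For the arguments used here, $|d_{11}|<2$. Iterating downward gives the following values, with errors below $10^{-3}$.

| $\omega$ | 4 | 4.1 | 8.75 | 9 | 9.25 | 12 |
|---|---|---|---|---|---|---|
| $T^0$ | 3.559 | 3.547 | 2.540 | 2.453 | 2.360 | 0.931 |
| $T^1$ | −3.976 | −3.809 | −0.809 | −0.778 | −0.754 | −0.917 |

We have $\omega_1\le\lambda_{2,1}-\lambda_{0,1}\approx20.59$. By (13), $\Delta_2$ is strictly concave on $(0,\omega_1)$ and tends to $-\infty$ at both ends. The function $T^1$ is concave on $(0,26)$, so the last four columns show that it is negative there. Thus $\Delta_2$ is positive somewhere on $(0,\omega_1)$ exactly when $q<q_c$. In that case it has an increasing zero.

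For $E<\lambda_{n,1}$, the value $D_n(E)$ is a minimum of the Helmholtz energy, so it increases with $n$. The recurrence gives

$$
D_2(\lambda_{0,1})=\tfrac12\lambda_{0,1}-2>0,\qquad D_2(\lambda_{1,1})=-2,\qquad D_3(\lambda_{1,1})=\tfrac14\lambda_{1,1}-3>0.
$$

Hence $T_\ell^{(0,1)}(0)>0$ for $\ell\ge2$, and $T_\ell^{(1,1)}(0)>0$ for $\ell\ge3$. The coherent beam is therefore admissible. For any admissible beam, Theorem 1 gives stability when $q<q_c$.

At $q=q_c$, the function $\Delta_2$ has a double zero. For slightly larger $q$, two zeros remain nearby by Rouché's theorem, and neither is real. This gives instability.

(a) Here $\Delta_2$ is a positive multiple of $T^0+\gamma T^1$, with $\gamma=\lambda_{1,1}q/[\lambda_{0,1}(1-q)]$. For $q=0.55$, this combination is positive at $\omega=9$. For $q=0.56$, its values at $8.75$, $9$ and $9.25$ are $-0.074$, $-0.061$ and $-0.076$, each to within $0.005$. Concavity makes its maximum negative. So $0.55<q_c<0.56$.

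To exclude stability at larger $q$, write

$$
\Delta_2=-2\lambda_{1,1}^2p_u/\omega+\Delta_r .
$$

The Riccati equation gives $D_1(E)=2\lambda_{1,1}/(E-\lambda_{1,1})+1+o(1)$ near $\lambda_{1,1}$. Hence $\Delta_r(0)=S_2(0)+p_u\lambda_{1,1}^2/4$. Applying (15) to $\Delta_r$ with $\Omega=0$, we find

$$
\Big(\frac{\Delta_2}{\omega}\Big)'<\frac1{\omega^2}\Big(\frac{4\lambda_{1,1}^2p_u}{\omega}-\frac{\lambda_{1,1}^2p_u}{4}\Big).
$$

So every real zero outside $(0,16)$ has $\omega\Delta_2'<0$. For $q>q_c$ there is no zero in $(0,16)$, since $\omega_1>16$. Theorem 1(ii) applies.

(b) For each $\ell$, the value $S_\ell(0)$ tends to its positive coherent value. For large $\ell$, every term in it is positive. The beam therefore becomes admissible.

The transition $(-2,1)\to(0,2)$ has $w>0$ and $\nu\approx4.097$. By Lemma 4, $4<\omega_1<4.1$, and $\omega_1$ depends only on $\Lambda$. Pairing opposite frequencies gives

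$$
S_\ell(\omega)=S_\ell(0)-2\omega^2\sum_{\nu>0}\frac{w}{\nu(\nu^2-\omega^2)}, \tag{16}
$$

where the weights now refer to the guided beam alone. Thus $S_2$ decreases on $(0,\omega_1)$. Per unit guided power, it converges locally uniformly there to $\lambda_{0,1}T^0$.

The ratio $T^0/|T^1|$ increases on $(0,4.1]$. Indeed, its superlevel sets are intervals by concavity, and it is larger at $9$ than at $4.1$. The limit of (5) is therefore its value at $\omega_1$. The first two columns of the table place the limiting $q_c$ between $0.2605$ and $0.2686$.

(c) For the Gaussian beam, $0\le w/\nu\le2t\lambda_i\lambda_je^{-t\lambda_j}$ when $\nu>0$. Zeros of a given Bessel function of integer order are more than $3$ apart. Consequently

$$
\big|D_n(\lambda_j\pm i)-|n|\big|\le C\lambda_j,\qquad \sum_i\frac{\lambda_i}{\nu^2+1}\le C\lambda_j .
$$

Evaluate (16) at the imaginary frequency $\omega=i$. These bounds give $S_\ell(0)\ge c(t)\ell-C(t)$, uniformly for large $\Lambda$. By dominated convergence, they also allow the limit $\Lambda\to\infty$ for each fixed $\ell$. It therefore suffices to prove positivity for $p_j^v=e^{-t\lambda_j}$.

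Insert a factor $e^{-\epsilon\lambda_{n,k}}$ in the series (3). The same bounds justify removing it as $\epsilon\to0$. The regularized function is

$$
c_n-\sum_k\frac{2\lambda_{n,k}e^{-\epsilon\lambda_{n,k}}}{\lambda_{n,k}-E},\qquad c_n=|n|+2\sum_ke^{-\epsilon\lambda_{n,k}}.
$$

Interlacing of zeros gives $|c_n-c_0|\le|n|$, and McMahon's asymptotic formula gives $c_n-c_0\to0$. These constants thus drop out of $S_\ell(0)-S_1(0)$. Moreover, $S_1(0)=0$ term by term, by the recurrence relations.

A transition with $\nu\ne0$ contributes

$$
-2\lambda_i\lambda_j\int_\epsilon^te^{-s\lambda_j-(t+\epsilon-s)\lambda_i}\,ds .
$$

A transition with $\nu=0$ contributes zero, which exceeds this expression. None occurs for $\ell=1$. With $K_s(\theta)=\sum_j\lambda_je^{-s\lambda_j+im_j\theta}$, Parseval's identity gives

$$
S_\ell(0)\ge\limsup_{\epsilon\to0}\frac2\pi\int_\epsilon^t\!\!\int_0^\pi K_sK_{t+\epsilon-s}\,(\cos\theta-\cos\ell\theta)\,d\theta\,ds . \tag{17}
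$$

The function $K_s/\pi$ is the Dirichlet heat kernel of the disc, differentiated normally at two boundary points an angle $\theta$ apart. It is therefore nonnegative. It also decreases on $(0,\pi)$, because reflecting one point across a diameter and subtracting gives the positive heat kernel of a half-disc.

The inner integral in (17) equals

$$
\int_0^\pi-\partial_\theta(K_sK_{t+\epsilon-s})\Big(\sin\theta-\frac{\sin\ell\theta}{\ell}\Big)d\theta,
$$

which is positive. Keeping only $t/3<s<2t/3$ proves $S_\ell(0)>0$. This is an infinitesimal form of Luttinger's heat-trace inequality [16].

For small $s$, the estimate $\lambda_{m,k}\asymp m^2+k^2$ gives

$$
K_s(\theta)\ge cs^{-2}-C\theta^2s^{-3},\qquad K_s(\theta)\le\theta^{-1}\int_0^\pi K_s\,d\theta\le Cs^{-3/2}/\theta .
$$

For $s\asymp t$, the product of the kernels thus falls by at least $ct^{-4}$ between $\theta=c\sqrt t$ and $\theta=C\sqrt t$. On that interval, $\sin\theta-\frac12\sin2\theta\ge ct^{3/2}$. Hence $S_2(0)\ge ct^{-3/2}$.

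For $\ell=2$, Lemma 4 and the spacing of the zeros give $\sum_{i:\nu>0}\lambda_i/\nu^2\le C\lambda_j/(1+m_j^2)+C$. So, for $0<\omega\le1$, Eq. (16) yields

$$
S_2(0)-S_2(\omega)\le C\omega^2t\sum_j\lambda_je^{-t\lambda_j}\Big(\frac{\lambda_j}{1+m_j^2}+1\Big)\le C\omega^2t^{-3/2}.
$$

Thus $S_2(\omega_0)\ge ct^{-3/2}$ for some fixed small $\omega_0$. Since $\sum p_j^v\le C/t$, Eq. (5) gives $1-q_c\le C\sqrt t$.

(d) By (c), choose $t_1$ and $\Lambda>\lambda_{2,1}$ with $q_c>0.55$. Keep $q$ and $\Lambda$ fixed, and follow $\max_{(0,\omega_1)}\Delta_2$ as $t$ increases from $t_1$. This maximum is continuous in $t$. It is positive at $t_1$ and, by (b), negative for large $t$. Just beyond its last zero, the double zero of $\Delta_2$ splits into a nonreal pair. This gives $t_2$.

For the last claim, fix $\alpha_0\in(0,1)$. Mix the coherent beam with a Gaussian beam that carries a share $\alpha\in(0,\alpha_0]$ of the guided power. By the estimate in (c), a small enough $t$ makes $\Delta_2(\omega_0)>0$ at $\alpha=\alpha_0$. By (b), the maximum is negative as $\alpha\to0$. The same crossing therefore occurs at some $\alpha<\alpha_0$. ∎

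These results have a simple physical reading. The vortex has a negative-energy mode that converts charge $+1$ into $-1$, and its frequency grows with the vortex power. With coherent guided light, it meets a positive-energy mode near $\omega=9$. Once the charges $\pm2$ are populated, however weakly, a new positive-energy transition appears near $\omega=4$, and the collision comes much earlier. The resulting instability window shrinks with the admixture if the cutoff is held fixed. Strongly incoherent light also stiffens the wall, which lowers the frequency of the dangerous mode and restores stability.

In conclusion, the two opposite effects of incoherence seen in [7] both follow, at strong saturation, from the single explicit function $\Delta_2$. It fixes the coherent threshold, the discontinuous drop of that threshold under weak incoherence, and the return of stability under strong incoherence. The theorems concern spectral stability at sufficiently large power. They do not estimate that power or assert nonlinear stability, and they do not cover the moderate saturation simulated in [7].
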